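\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\mathrm{Sign}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ob}{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf Undiluted CP asymmetries in neutralino production\\[1mm]
from the two decay leptons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study CP violation in $e^+e^-\to\tilde\chi^0_i\tilde\chi^0_1$ with the decay chain
$\tilde\chi^0_i\to\tilde\ell\ell_1$, $\tilde\ell\to\tilde\chi^0_1\ell_2$, for $\ell=e,\mu$.
The asymmetry with respect to the production plane is known to reach about 25\%, but this
plane cannot be reconstructed uniquely, and the usual dilepton asymmetry is about three
times smaller. For known masses and distinguishable leptons we construct an asymmetry of the
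lepton momenta which is exactly equal to the undiluted one. The identity holds for all
masses, energies and production amplitudes. It uses one half of the events, and we show
that no unbiased selection of this type can use more. For leptons which cannot be
distinguished we give a second observable in closed form. For isotropic production it
retains more than 21\% of the information of fully reconstructed events, for every mass
spectrum and energy, and no observable can guarantee more than 25\%. In two benchmark
scenarios we estimate that the required luminosity is reduced by factors of 2 to 4.
Towards threshold the reduction factor grows without bound.
\end{abstract}

\section{Introduction}

Supersymmetry adds new CP phases to the one of the quark mixing matrix. In the Minimal
Supersymmetric Standard Model (MSSM) \cite{HK} two of them, the phases of $M_1$ and $\mu$,
enter the neutralino mass matrix. When two different neutralinos are produced in $e^+e^-$
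collisions, these phases induce a polarization normal to the production plane at tree level
\cite{CSS,MFBM}.

In this paper we consider the measurement of this polarization in
\begin{equation}\label{prod}
e^++e^-\to\tilde\chi^0_i+\tilde\chi^0_j ,
\end{equation}
followed by
\begin{equation}\label{dec}
\tilde\chi^0_i\to\tilde\ell+\ell_1,\qquad \tilde\ell\to\tilde\chi^0_1+\ell_2,\qquad \ell=e,\mu .
\end{equation}
The neutralino $\tilde\chi^0_j$ is not observed, as is unavoidable for $j=1$. Bartl, Fraas,
Kittel and Majerotto \cite{BFKM} introduced the triple products
\begin{equation}
\T_I=(\vec p_{e^-}\times\vec p_{\chi})\cdot\vec p_1,\qquad
\T_{II}=(\vec p_{e^-}\times\vec p_2)\cdot\vec p_1 ,
\end{equation}
where $p_\chi,p_1,p_2$ are the momenta of $\tilde\chi^0_i,\ell_1,\ell_2$. With $\eta=\pm1$
the charge of $\ell_1$ and $\av{\dots}$ the average over all events, the corresponding
asymmetries are
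\begin{equation}
\A_I=\av{\eta\,\sgn\,\T_I},\qquad \A_{II}=\av{\eta\,\sgn\,\T_{II}} .
\end{equation}
These authors found values of $\A_I$ around 25\%. However, $\A_I$ involves the neutralino
momentum. The asymmetry $\A_{II}$ involves only the leptons, and in their scenario it is
smaller by a factor 2.9.

Later studies of backgrounds and detector effects were based on $\A_{II}$ \cite{AS,KMRST}.
The mass shell conditions fix $\vec p_\chi$ only up to a twofold ambiguity \cite{trans,CDS},
and for this reason the larger asymmetry was reserved in \cite{KMRST} for $j\ge2$. Choi,
Drees and Song \cite{CDS} proposed weighted observables of higher significance and evaluated
them numerically in the MSSM. They also pointed out that the ambiguity becomes fourfold if
the two mass splittings in (\ref{dec}) are similar. For cascades at the LHC, it was proposed
in \cite{MRTW} to count only those events in which all kinematic solutions give the same
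sign of the triple product, and we take up this idea below. There are also general methods
for ambiguous final states. Optimal observables \cite{opt,NN} take the production amplitude
as input. A recent alternative, developed for $\tau$ pairs, determines the weights of the
solutions by numerical iteration \cite{Ai}.

To our knowledge, these works give neither an exact expression for $\A_I$ as an asymmetry of
the lepton momenta nor a general bound on the loss of sensitivity. We derive both. Our
results are as follows.
\begin{itemize}
\item[(i)] If $\ell_1$ and $\ell_2$ can be distinguished, there is an explicit acceptance
$0\le w\le1$, depending only on the lepton momenta, the beam and the masses, such that
\begin{equation}\label{main}
\av w=\frac12,\qquad
\A_{III}\equiv\frac{\av{w\,\eta\,\sgn[\T_{II}\cos\delta]}}{\av w}=\A_I
\end{equation}
for arbitrary production amplitudes. Here $\cos\delta$ is the measurable quantity
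(\ref{cosd}). The efficiency $1/2$ is the largest possible for an unbiased selection which
fixes the sign of $\T_I$.
\item[(ii)] If the normal polarization has the same sign at all production angles, then
$|\A_{II}|\le|\A_I|\,q/\sqrt{q^2+m_{\tilde\ell}^2}$, with $q=|\vec p_\chi|$. The luminosity
needed for $\A_{III}$ is then smaller than that for $\A_{II}$ by a factor of at least
$(1+m_{\tilde\ell}^2/q^2)/2$.
\item[(iii)] There is an explicit observable which needs no distinction between $\ell_1$ and
$\ell_2$ and measures a moment of the normal polarization without bias. For isotropic
production its statistical efficiency is at least $2-8\ln(5/4)\simeq0.215$ for all masses
and energies. No observable has such a guarantee with a constant above $1/4$.
\end{itemize}

Section~\ref{sec:def} contains the formalism. In Section~\ref{sec:asy} we derive
(i)--(iii), and in Section~\ref{sec:num} we apply them to the scenarios of
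\cite{BFKM,KMRST}. We conclude in Section~\ref{sec:sum}. The phase space integrals are
worked out in the Appendix.

\section{Definitions and formalism}\label{sec:def}

We work in the center of mass system at fixed $\sqrt s$, with unpolarized or longitudinally
polarized beams. We use the narrow width approximation and massless leptons, and we neglect
radiation, backgrounds and detector effects. The masses $M=m_{\chi_i}$, $m=m_{\tilde\ell}$,
$m_{\chi_1}$ and $m_{\chi_j}$ are assumed to be known. The neutralino $\tilde\chi^0_i$ has
\begin{equation}
E=\frac{s+M^2-m_{\chi_j}^2}{2\sqrt s},\qquad q=\sqrt{E^2-M^2},\qquad
\beta=\frac qE,\qquad\gamma=\frac EM .
\end{equation}

\subsection{Cross section}

Let $\hat e$ and $\hat n$ be the directions of the electron and of $\tilde\chi^0_i$, and let
$\theta$ be the angle between them. Let $\hat k_{1,2}$ be the lepton directions after a
boost along $\hat n$ to the neutralino rest frame. The distribution of the events is
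\cite{BFKM,CDS}
\begin{equation}\label{dsig}
d\sigma\propto\big[P(\theta)+\eta\,\vec\Sigma(\theta)\cdot\hat k_1\big]\,
d\cos\theta\,d\Omega_1\,d\Omega_2 .
\end{equation}
Here $\Omega_1$ is the solid angle of $\hat k_1$, and $\Omega_2$ is that of $\ell_2$ in the
slepton rest frame. The vector $\vec\Sigma/P$ is the neutralino polarization, up to a sign
fixed by the chirality of the slepton. We do not use the MSSM expressions for $P$ and
$\vec\Sigma$. They can be any functions with $|\vec\Sigma|\le P$.

The spin term cancels in the sum over $\eta$. In averages of quantities which do not depend
on $\eta$, both decays are therefore isotropic and independent of $\theta$. We denote by
$P_N$ and $k_N$ the components of $\vec\Sigma/P$ and $\hat k_1$ along $\hat e\times\hat n$.
If $X$ is independent of $\eta$ and odd under reflection in the production plane, only the
normal component contributes to the average of $\eta X$:
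\begin{equation}\label{odd}
\av{\eta X}=\av{P_N\,k_N\,X}.
\end{equation}
Since $\T_I$ has the sign of $k_N$, this gives $\A_I=\av{P_N|k_N|}=\av{P_N}/2$.

For $N$ events we define the significance of an observable $\Ob$ as in \cite{CDS},
\begin{equation}
S^2[\Ob]=N\av\Ob^2/\av{\Ob^2}.
\end{equation}
For $\A_I$ and $\A_{II}$ this is $S=|\A|\sqrt N$. The luminosity required for a given
significance is proportional to $N/S^2$.

\subsection{Kinematics of the decay chain}

The mass shell conditions give the Minkowski products
\begin{equation}
p_\chi\cdot p_1=a=\frac{M^2-m^2}2,\qquad
p_\chi\cdot p_2=b=b_0+\frac{m_{\ell\ell}^2}2,\qquad b_0=\frac{m^2-m_{\chi_1}^2}2 .
\end{equation}
We normalize the dilepton mass to its endpoint by $u=m^2m_{\ell\ell}^2/(4ab_0)$.
Let $E_{1,2}$ be the lepton energies and $\Theta$ their opening angle. The angles
$\theta_{1,2}$ between the leptons and $\hat n$, and the angle $\theta_1^*$ between
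$\hat k_1$ and $\hat n$, follow from
\begin{equation}
\cos\theta_1=\frac{EE_1-a}{qE_1},\qquad\cos\theta_2=\frac{EE_2-b}{qE_2},\qquad
E_1=\frac a{M^2}(E+q\cos\theta_1^*).
\end{equation}

We now take $\vec p_1$ as polar axis and measure azimuths from the half plane which contains
$\hat e$. Let $\alpha$ be the azimuth of $\vec p_\chi$ and $\phi$ that of $\vec p_2$, and
put $\delta=\phi-\alpha$. Then
\begin{equation}
\sgn\,\T_I=\sgn\sin\alpha,\qquad\sgn\,\T_{II}=\sgn\sin\phi ,
\end{equation}
and
\begin{equation}\label{cosd}
\cos\delta=\frac{\cos\theta_2-\cos\theta_1\cos\Theta}{\sin\theta_1\sin\Theta}.
\end{equation}
Thus $\theta_1$, $\phi$ and $\cos\delta$ are measured, while the sign of $\delta$ is not.
This is the twofold ambiguity of \cite{trans,CDS}. The true neutralino momentum has the
azimuth $\phi-\delta=\alpha$, and the false one has $\phi+\delta=\alpha+2\delta$.

\subsection{Azimuthal distribution of the second lepton}

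For fixed $\vec p_\chi$, $\vec p_1$ and $\eta$, the distribution of $\delta$ is determined by
the isotropic slepton decay. It depends only on the measurable quantity
\begin{equation}\label{xi}
\xi=\frac{q\sin\theta_1}m=\frac Mm\,\frac{\beta\sin\theta_1^*}{1+\beta\cos\theta_1^*}.
\end{equation}
In Appendix~\ref{app:az} we show that the probability density of $\delta$ modulo $\pi$ is
\begin{equation}\label{K}
K(\delta)=\frac1{\pi(1+\xi^2)}\left[\frac1{1-t^2}+\frac{t\arcsin t}{(1-t^2)^{3/2}}\right],
\qquad t=\frac{\xi\cos\delta}{\sqrt{1+\xi^2}},
\end{equation}
and that $K$ is an increasing function of $\cos^2\delta$. We also show that $u$ is uniform
in $[0,1]$, and that for any fixed value
\begin{equation}\label{uc}
u<u_c=\frac{m^2}{m^2+q^2}
\end{equation}
the distribution of $\delta$ modulo $\pi$ is exactly flat.

\section{T-odd asymmetries}\label{sec:asy}

\subsection{Dilution of $\A_{II}$}

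Let $\hat y$ be the unit vector along $\vec p_1\times\hat e$, so that $\T_{II}$ has the sign
of $\hat y\cdot\vec p_2$. Define $\zeta=\hat y\cdot\vec p_\chi/m=\xi\sin\alpha$. In the
slepton rest frame the four-vector $(0,\hat y)$ has the time component $-\zeta$ and a spatial
part of length $\sqrt{1+\zeta^2}$. Hence $\T_{II}$ has the sign of
$\zeta+c\sqrt{1+\zeta^2}$, where the direction cosine $c$ is uniform in $[-1,1]$. Averaging
over $c$ and using (\ref{odd}), we obtain
\begin{equation}\label{AII}
\A_{II}=\Big\langle P_N\,|k_N|\,\frac{|\zeta|}{\sqrt{1+\zeta^2}}\Big\rangle .
\end{equation}
Because $\hat y$ is perpendicular to $\hat e$, we have $|\zeta|\le(q/m)\sin\theta$. If
$P_N(\theta)$ does not change sign, it follows that
\begin{equation}\label{AIIbound}
|\A_{II}|\le\frac q{\sqrt{q^2+m^2}}\,|\A_I|,\qquad
|\A_{II}|\le\frac q{2m}\,|B|,\qquad B\equiv\av{P_N\sin\theta}.
\end{equation}

In the MSSM the normal component of $\vec\Sigma$ is proportional to $\sin\theta$, apart from
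the angular dependence of the selectron propagators \cite{BFKM}. If the latter is neglected,
the dilution is purely kinematical. To see this we keep the decay momenta fixed and integrate
over the direction $\hat e$, with polar angle $\theta_e$ relative to $\vec p_1$. Since
$k_N\sin\theta=\sin\theta_1^*\sin\theta_e\sin\alpha$, the integral over $\theta_e$ cancels in
the ratio, and
\begin{equation}\label{R}
R\equiv\frac{\A_{II}}{\A_I}=\frac2\pi\int_0^\pi d\theta_1^*\,\sin^2\theta_1^*
\int_0^{\pi/2}d\alpha\,\frac{\xi\sin^2\alpha}{\sqrt{1+\xi^2\sin^2\alpha}} .
\end{equation}
Near threshold $R\simeq2q/(3m)$.

\subsection{The undiluted asymmetry $\A_{III}$}\label{sec:III}

The two solutions for $\vec p_\chi$ satisfy
\begin{align}
\sin\alpha\,\sin(\alpha+2\delta)&=\sin^2\phi-\sin^2\delta,\label{product}\\
\sin\alpha+\sin(\alpha+2\delta)&=2\sin\phi\cos\delta .
\end{align}
They give the same sign of $\T_I$ precisely if $\sin^2\phi>\sin^2\delta$, and in that case
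\begin{equation}\label{sign}
\sgn\,\T_I=\sgn[\T_{II}\cos\delta].
\end{equation}
For $0<\alpha<\pi$, Eq.~(\ref{product}) shows that this happens for
$-\alpha/2<\delta<(\pi-\alpha)/2$ modulo $\pi$, and thus with the probability
\begin{equation}\label{agree}
W(\alpha)=\int_{-\alpha/2}^{(\pi-\alpha)/2}K(\delta)\,d\delta .
\end{equation}
This probability depends on $\alpha$ and $\xi$. Keeping all these events, as in \cite{MRTW},
would therefore distort the distribution of $\vec p_\chi$ and $\vec p_1$.

The distortion can be removed by adding a reflected term, as in the method of images.
We define
\begin{equation}\label{w}
w=\begin{cases}\dfrac12\left[1+\dfrac{K(\phi)}{K(\delta)}\right]&
\text{if }\sin^2\phi>\sin^2\delta,\\[3mm]0&\text{otherwise.}\end{cases}
\end{equation}
This quantity is measurable, since it does not depend on the sign of $\delta$. Where it is
nonzero we have $\cos^2\phi<\cos^2\delta$ and hence $K(\phi)\le K(\delta)$. Thus $0\le w\le1$,
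and $w$ can be used as an acceptance probability or as an event weight.

We average $w$ over the slepton decay at fixed $\vec p_\chi$, $\vec p_1$ and $\eta$.
Both $w$ and $K$ have period $\pi$ in $\delta$. For $0<\alpha<\pi$ we get
\begin{align}
\overline w&=\frac12\int_{-\alpha/2}^{(\pi-\alpha)/2}\big[K(\delta)+K(\alpha+\delta)\big]\,d\delta
\nonumber\\
&=\frac12\int_{-\alpha/2}^{(\pi-\alpha)/2}K(\delta)\,d\delta
+\frac12\int_{-(\pi+\alpha)/2}^{-\alpha/2}K(\delta')\,d\delta'=\frac12 .\label{half}
\end{align}
In the second term we substituted $\delta'=-\alpha-\delta$ and used that $K$ is even. The two
intervals together form one full period. The case $-\pi<\alpha<0$ follows by reversing the
signs of all azimuths.

By (\ref{half}), the accepted sample has half the cross section and the same distribution of
$\vec p_\chi$, $\vec p_1$ and $\eta$ as the full sample. By (\ref{sign}), the sign of $\T_I$
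is known for each accepted event. Therefore
\begin{equation}
\av{w\,\eta\,\sgn[\T_{II}\cos\delta]}=\av{\overline w\,\eta\,\sgn\,\T_I}=\tfrac12\A_I ,
\end{equation}
which proves (\ref{main}). No property of $P$ or $\vec\Sigma$ has been used. From $w^2\le w$
we obtain
\begin{equation}\label{gain}
S^2_{III}\ge\frac N2\,\A_I^2,\qquad
\frac{S_{III}^2}{S_{II}^2}\ge\frac12\,\frac{\A_I^2}{\A_{II}^2}
\ge\frac12\Big(1+\frac{m^2}{q^2}\Big).
\end{equation}
Only the last inequality requires that $P_N$ has a fixed sign. This completes the proof of (ii).

\subsection{Optimality of the efficiency}

Consider any acceptance between 0 and 1 which does not depend on the production amplitudes
and vanishes where the two solutions disagree on the sign of $\T_I$. Suppose that it is
unbiased, which means that the asymmetry of the accepted events equals $\A_I$ for all $P$
and $\vec\Sigma$. Let $\epsilon(\theta)$ be its efficiency for unpolarized neutralinos
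produced at the angle $\theta$.

We take $\vec\Sigma$ normal to the production plane, with component $\Sigma_N$. The terms
linear in $\Sigma_N$ in the condition of unbiasedness are
\begin{equation}
\int\Sigma_N\,h\;d\cos\theta=\frac12\int\Sigma_N\,d\cos\theta\;\cdot\;
\frac{\int P\,\epsilon\;d\cos\theta}{\int P\,d\cos\theta},
\end{equation}
with a function $h(\theta)$ determined by the acceptance. The left side is independent of
$P$, so $\epsilon$ must be constant. On the other hand, $\epsilon(\theta)$ cannot exceed the
average of $W(|\alpha|)$ over $\hat k_1$. For $\theta\to0$ we have $\alpha\to0$ for every
$\hat k_1\neq\pm\hat n$, and $W(0)=1/2$. By dominated convergence $\epsilon\le1/2$. This
completes the proof of (i).

\subsection{Cuts and assignment of the leptons}\label{sec:cuts}

The acceptance (\ref{w}) requires that we know which lepton is $\ell_1$. Suppose that an
event allows both assignments, with neutralino momenta $p_\chi$ and $p_\chi'$. Their
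difference $\Delta$ has zero energy and $|\vec\Delta|\le2q$, and it satisfies
\begin{equation}
\Delta\cdot(p_1+p_2)=0,\qquad\Delta\cdot(p_1-p_2)=2(a-b).
\end{equation}
Both $\Delta$ and $p_1-p_2$ are purely spatial in the dilepton rest frame, where the Schwarz
inequality gives $|a-b|\le q\,m_{\ell\ell}$. The assignment is therefore unique whenever
\begin{equation}\label{unique}
\big|b_0-a+\tfrac12m_{\ell\ell}^2\big|>q\,m_{\ell\ell}.
\end{equation}
It is also unique if one lepton has an energy below $(E-q)\,b/M^2$, which is the minimum of
$E_2$ at the given $m_{\ell\ell}$. These conditions refine the energy criterion of
\cite{BFKM}.

Such cuts do not introduce a dependence on the production amplitudes. For $u<u_c$ the
distribution of $\delta$ modulo $\pi$ is flat, so the condition $\sin^2\phi>\sin^2\delta$
holds with probability $1/2$ for all $\vec p_\chi$, $\vec p_1$ and $\eta$. In any range of $u$
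below $u_c$, the unweighted asymmetry of $\eta\,\T_{II}\cos\delta$ among the events which
pass this condition is thus equal to $\A_I$. For $a\neq b_0$, Eq.~(\ref{unique}) always holds
at small $u$. Hence $\A_I$ can be measured by counting for every spectrum with $a\ne b_0$.

More generally, let $C$ be a region in $(u,\theta_1^*)$ with $u<u_c$ in which the assignment
is unique. Define $\Ob_C=\eta\sin\theta_1^*\,\sgn[\T_{II}\cos\delta]$ for events in $C$ with
$\sin^2\phi>\sin^2\delta$, and $\Ob_C=0$ otherwise. By (\ref{odd}), the mean of
$\eta\,\sgn\,\T_I$ at fixed $\theta_1^*$ is $(4/\pi)\A_I\sin\theta_1^*$. With
$I_C=\frac12\int_C\sin^2\theta_1^*\,du\,d\cos\theta_1^*$ we find
\begin{equation}\label{OC}
\av{\Ob_C}=\frac2\pi I_C\,\A_I,\qquad\av{\Ob_C^2}=\frac12I_C,\qquad
S^2[\Ob_C]=\frac8{\pi^2}I_C\,N\A_I^2 .
\end{equation}

\subsection{An observable without lepton assignment}\label{sec:IV}

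For small and nearly equal mass splittings these cuts leave few events. To cover all spectra
we consider the weighted triple products
\begin{equation}
\Ob[\omega]=\eta\,\omega\;\hat e\cdot\hat\nu,\qquad
\hat\nu=\frac{\vec p_2\times\vec p_1}{|\vec p_2\times\vec p_1|},\qquad
\omega=\omega(E_1,E_2,\Theta).
\end{equation}
The vector $\eta\hat\nu$ points along $\vec p_{\ell^-}\times\vec p_{\ell^+}$ for both
assignments \cite{AS,KMRST}. If $\omega$ is symmetric in $E_1$ and $E_2$, only the lepton
charges are therefore needed. We compare $\Ob[\omega]$ with the weight
\begin{equation}
\Ob_0=\eta\,k_N\sin\theta=\eta\;\hat e\cdot(\hat n\times\hat k_1)
\end{equation}
of the type used in \cite{CDS}, evaluated with the true neutralino momentum.

Averaging over rotations of the decay momenta about $\hat n$ replaces
$(\hat e\cdot\vec U)(\hat e\cdot\vec V)$ by
$U_nV_n\cos^2\theta+\frac12(\vec U\cdot\vec V-U_nV_n)\sin^2\theta$, where $U_n$ and $V_n$ are
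the components along $\hat n$. We apply this to $\hat n\times\hat k_1$ and $\hat\nu$, whose
scalar product is
\begin{equation}
\tau=(\hat n\times\hat k_1)\cdot\hat\nu=\sin\theta_1^*\cos\delta .
\end{equation}
With (\ref{odd}) and $\lambda=\max\{\av{\cos^2\theta},\frac12\av{\sin^2\theta}\}$ we obtain,
for arbitrary production,
\begin{align}
\av{\Ob[\omega]}&=\tfrac12B\av{\omega\tau},&\av{\Ob[\omega]^2}&\le\lambda\av{\omega^2},\\
\av{\Ob_0}&=\tfrac13B,&\av{\Ob_0^2}&=\tfrac13\av{\sin^2\theta}.
\end{align}
It follows that
\begin{equation}\label{F}
\frac{S^2[\Ob[\omega]]}{S^2[\Ob_0]}\ge F[\omega]\,
\min\Big\{1,\frac{\av{\sin^2\theta}}{2\av{\cos^2\theta}}\Big\},\qquad
F[\omega]=\frac{3\av{\omega\tau}^2}{2\av{\omega^2}} .
\end{equation}
The efficiency $F$ depends only on the kinematics. The second factor is 1 whenever
$\av{\cos^2\theta}\le1/3$, and it is $3/4$ for $P\propto1+\cos^2\theta$.

For distinguishable leptons the best weight is $\omega=\tau$. Then $\Ob[\tau]$ is the mean
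of $\Ob_0$ over the two solutions. Since $K$ increases with $\cos^2\delta$, the mean of
$\cos^2\delta$ at fixed $\theta_1^*$ is at least $1/2$, so that
\begin{equation}\label{Ftau}
F[\tau]=\tfrac32\av{\sin^2\theta_1^*\cos^2\delta}\ge\tfrac12 ,
\end{equation}
with equality in the threshold limit.

For leptons which cannot be distinguished we use their opening angle $\Theta^*$ in the
neutralino rest frame, which is the same for both assignments. We write
$s_*=\sin(\Theta^*/2)$ and $c_*=\cos(\Theta^*/2)$, and define
\begin{equation}\label{D}
s_*^2=\frac{M^2m_{\ell\ell}^2}{4ab},\qquad
D=\frac{M^4E_1E_2}{E^2\,ab}\cos^2\frac\Theta2,\qquad D_0=\max\{c_*^2-\beta^2,\,0\}.
\end{equation}
Our observable is $\Ob_{IV}=\Ob[\omega_{IV}]$, with the symmetric weight
\begin{equation}\label{omega}
\omega_{IV}=\frac{2s_*}{\beta\,(4+s_*^2)}\;\frac{D-D_0}{\sqrt D}.
\end{equation}
In Appendix~\ref{app:mom} we prove that at each fixed value of $u$
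\begin{equation}\label{key}
\av{\omega_{IV}^2}_u\le\av{\omega_{IV}\,\tau}_u=\frac43\,\frac{s_*^2}{4+s_*^2}.
\end{equation}
With $r=M^2/m^2$ we have $b=b_0[1+(r-1)u]$ and $s_*^2=ru/[1+(r-1)u]$. Integrating
(\ref{key}) over $u$ gives
\begin{equation}
\av{\Ob_{IV}}=\tfrac13F_0\,B,\qquad F[\omega_{IV}]\ge F_0 ,
\end{equation}
where
\begin{equation}\label{F0}
F_0=\int_0^1\frac{2s_*^2\,du}{4+s_*^2}
=\frac{2r}{5r-4}\Big[1-\frac4{5r-4}\ln\frac{5r}4\Big]\ge2-8\ln\frac54=0.2148\ldots
\end{equation}
The inequality follows from $s_*^2\ge u$. The response of $\Ob_{IV}$ to the moment $B$ thus
depends only on $M/m$. It is independent of $\sqrt s$, of $m_{\chi_1}$ and of the production
mechanism. If $P_N$ has a fixed sign, (\ref{AIIbound}) gives
$S^2_{IV}/S_{II}^2\ge2F_0m^2/(3\lambda q^2)$, which again grows without bound at threshold.

To see how much could still be gained, consider the isotropic reference case $P=1$,
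$\vec\Sigma=p\,\hat e\times\hat n$. The distribution is then $1+p\,\Ob_0$, and the Fisher
information of a fully reconstructed event at $p=0$ is $\av{\Ob_0^2}=2/9$. The best of all
functions of the visible momenta is the mean of $\Ob_0$ at fixed visible momenta \cite{NN}.
At $p=0$ the orientation of the event is random and the two signs of $\delta$ are equally
likely. This mean is therefore $\Ob[\tau_{\rm vis}]$, where $\tau_{\rm vis}$ is the mean of
$\tau$ at fixed $E_{\ell^+}$, $E_{\ell^-}$ and $\Theta$. The visible fraction of the
information is
\begin{equation}
F_{\max}=\tfrac32\av{\tau_{\rm vis}^2}.
\end{equation}
In Appendix~\ref{app:lim} we show that $F_{\max}\to1/4$ for small equal mass splittings near
threshold. The constant in (\ref{F0}) can therefore not be raised above $1/4$ by any
observable. This proves (iii).

Finally, a CP transformation acts as $\vec p_{\ell^\pm}\to-\vec p_{\ell^\mp}$ and leaves the
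initial state invariant \cite{AS}. It reverses $\eta$ and preserves $\T_{II}$, $\sin^2\phi$,
$E_{1,2}$ and $\Theta$. Hence $\A_{III}$, $\Ob_C$ and $\Ob_{IV}$ are CP-odd.

\section{Numerical results}\label{sec:num}

We evaluate the formulae above for $\tilde\chi^0_1\tilde\chi^0_2$ production at
$\sqrt s=500$~GeV in the two scenarios of Table~\ref{tab}. No event simulation is involved.
The scenarios serve for comparison with the literature, and we do not confront them with
present limits on masses and phases. The kinematical quantities are unchanged if all masses
and $\sqrt s$ are scaled together. In the isotropic reference case $\A_I=\pi p/8$, so that
$\A_{II}$ has the efficiency $F_{II}=9\pi^2R^2/128$ relative to $\Ob_0$.

\begin{table}[h]
\centering
\begin{tabular}{lcc}\hline
&A \cite{BFKM}&B \cite{KMRST}\\\hline
$M,\ m,\ m_{\chi_1}$ in GeV&243, 221, 178&169, 166, 117\\
$\beta$&0.482&0.770\\
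$u_c$&0.732&0.398\\
range in which (\ref{unique}) holds&$u<0.237$&all $u$\\
$R$&0.34&0.49\\
$F_{II}$&0.08&0.16\\
$F_0$&0.23&0.22\\\hline
\end{tabular}
\caption{Kinematical quantities in the two scenarios. The values of $R$ are five-point
quadratures of (\ref{R}). The masses of scenario A are those quoted in \cite{BFKM} for
vanishing phases, and we neglect their phase dependence.}\label{tab}
\end{table}

\subsection{Scenario A}

In this scenario $\A_{II}$ reaches 8.9\% and $\A_I$ reaches 27\%, and a ratio of 2.9 was found
numerically in \cite{BFKM}. Eq.~(\ref{R}) gives $1/R\simeq2.9$, which checks (\ref{AII}). If
the leptons were always distinguishable, $\A_{III}$ would reduce the required luminosity by a
factor of at least $2.9^2/2=4.2$.

The two lepton spectra overlap, however. Condition (\ref{unique}) holds for
$m_{\ell\ell}<29$~GeV, and in this range the counting asymmetry of Section~\ref{sec:cuts} has
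the full value of up to 27\%. For $0.237<u<u_c$ we add the events with $E_1<(E-q)b/M^2$, that
is
\begin{equation}
\cos\theta_1^*<\frac1\beta\Big[(1-\beta)\frac ba-1\Big].
\end{equation}
The right side rises linearly from $-0.179$ to $0.007$ in this interval. The two regions give
$I_C=0.158+0.144=0.302$, and (\ref{OC}) yields
\begin{equation}
S^2[\Ob_C]\simeq0.245\,N\A_I^2\simeq2.1\,S_{II}^2 .
\end{equation}
This gain includes the loss from the lepton assignment and makes no assumption on the shape
of $P$ or $\vec\Sigma$.

In the isotropic reference case, $\Ob_{IV}$ gains a factor of at least $F_0/F_{II}\simeq2.8$.
One can also use $\omega=\tau$ for $u<0.237$, where $\av{\tau^2}_u=1/3$, and $\omega_{IV}$
above. Then $F\ge0.33$, and the gain is about 4.

\subsection{Scenario B}

For this scenario $\A_{II}=-9.2\%$ \cite{KMRST}. Condition (\ref{unique}) holds up to the
endpoint $m_{\ell\ell}=22.5$~GeV, so that (\ref{main}) applies to the whole sample. In the
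approximation (\ref{R}) we estimate $\A_{III}\approx-19\%$, and (\ref{gain}) gives a
reduction of the luminosity by a factor of about 2. In the isotropic reference case,
(\ref{Ftau}) gives a factor of at least 3 for $\Ob[\tau]$.

\section{Summary and conclusion}\label{sec:sum}

We have shown that the dilution of the CP asymmetry in
$e^+e^-\to\tilde\chi^0_i\tilde\chi^0_1$ by the slepton decay can be removed, although the
production plane remains ambiguous. For distinguishable leptons the dilepton asymmetry
$\A_{III}$ equals $\A_I$ for all masses, energies and production amplitudes. It uses half of
the events, which is optimal for an unbiased selection that fixes the sign of the triple
product. Asymmetries of the order of 25\% are thus accessible already in the lightest visible
neutralino channel.

The observable $\Ob_{IV}$ needs no lepton assignment. It has an exactly known response to the
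normal polarization, and for isotropic production it retains more than 21\% of the full
information for every spectrum. The best possible universal constant lies between $0.2148$
and $1/4$.

These results hold for known masses, narrow widths and a fixed collision energy. Initial state
radiation, beamstrahlung and mass uncertainties will smear $\cos\delta$ and $D$, most strongly
near threshold. If they are CP symmetric they cannot generate a signal, but they will modify
its size. Their effect, together with that of backgrounds and acceptance, has to be determined
in a simulation like that of \cite{KMRST}.

\appendix
\numberwithin{equation}{section}
\bigskip
\noindent{\Large\bf Appendix}

\section{Phase space of the slepton decay}\label{app:az}

We fix $\vec p_\chi$ and $\vec p_1$. The slepton momentum transverse to $\vec p_1$ equals that
of the neutralino. It has the length $m\xi$ and defines the direction $\delta=0$. A boost
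along $\vec p_1$ does not change azimuths, so we may take the slepton to move transversely,
with velocity $v=\xi/\sqrt{1+\xi^2}$. With $\vartheta$ the polar angle of $\ell_2$ in this
frame, the aberration formula gives
\begin{equation}
\frac{d\Gamma}\Gamma=\frac{1-v^2}{4\pi}\,
\frac{\sin\vartheta\,d\vartheta\,d\delta}{(1-v\sin\vartheta\cos\delta)^2}.
\end{equation}
We add the contributions of $\delta$ and $\delta+\pi$ and expand in $t=v\cos\delta$:
\begin{equation}
K(\delta)=\frac{1-v^2}{2\pi}\sum_{n\ge0}(2n+1)\,t^{2n}\int_0^\pi\sin^{2n+1}\vartheta\,d\vartheta
=\frac{1-v^2}\pi\,\frac d{dt}\sum_{n\ge0}\frac{(2n)!!}{(2n+1)!!}\,t^{2n+1}.
\end{equation}
The last sum is $\arcsin t/\sqrt{1-t^2}$, which gives (\ref{K}). All coefficients of the
series are positive, so $K$ increases with $\cos^2\delta$.

Next we fix the dilepton mass. In the slepton rest frame the leptons have the energies $a/m$
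and $b_0/m$. If $\vartheta'$ is the angle between them, then $u=\sin^2(\vartheta'/2)$. Hence
$u$ and the azimuth $\psi$ of $\ell_2$ about $\ell_1$ are independent and uniform. We decompose
\begin{equation}
p_2=\frac{2b_0u}{m^2}\,p_{\tilde\ell}+\kappa\,p_1+p_\perp,\qquad
-p_\perp^2=\frac{4b_0^2}{m^2}\,u(1-u),
\end{equation}
where $p_\perp$ is orthogonal to $p_{\tilde\ell}$ and $p_1$, and $\kappa$ is not needed.
A four-vector $V$ with $V\cdot p_1=0$ satisfies $-V^2=|\vec V_T|^2$, with $\vec V_T$ its part
transverse to $\vec p_1$ in the center of mass system. The plane of the vectors $p_\perp$ is
therefore mapped isometrically onto the transverse plane. With a suitable origin and
orientation of $\psi$,
\begin{equation}
\vec p_{2T}\propto(\rho+\cos\psi,\ \sin\psi),\qquad\rho=\xi\sqrt{\frac u{1-u}} .
\end{equation}
This implies $\sin(\psi-\delta)=\rho\sin\delta$. For $u<u_c$ we have $\rho<1$, because
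$\xi\le q/m$. Each value of $\delta$ modulo $\pi$ then arises from the two angles
\begin{equation}
\psi=\delta+\arcsin(\rho\sin\delta),\qquad\psi=\delta+\pi-\arcsin(\rho\sin\delta).
\end{equation}
Their derivatives with respect to $\delta$ are positive and add up to 2. The density of
$\delta$ modulo $\pi$ is thus $1/\pi$.

\section{Moments of the weight $\omega_{IV}$}\label{app:mom}

At fixed $u$ we choose axes in the neutralino rest frame such that
$\hat k_{1,2}=(c_*,\pm s_*,0)$. After the sum over $\eta$, the vector $\hat n=(x,y,z)$ is
uniformly distributed on the unit sphere. The ratios of the lepton energies to their rest
frame values $a/M$ and $b/M$ are
\begin{equation}\label{eps}
\varepsilon_{1,2}=\gamma\,[1+\beta(c_*x\pm s_*y)].
\end{equation}
The invariance of $m_{\ell\ell}$ gives $1-\cos\Theta=2s_*^2/(\varepsilon_1\varepsilon_2)$.
Inserting this in (\ref{D}) and using $x^2+y^2+z^2=1$, we find
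\begin{equation}\label{Dxyz}
D=\frac{\varepsilon_1\varepsilon_2-s_*^2}{\gamma^2}=(c_*+\beta x)^2+\beta^2s_*^2z^2,\qquad
\varepsilon_1\varepsilon_2\sin\Theta=2\gamma s_*\sqrt D .
\end{equation}
Furthermore $\sin\theta_1^*=\varepsilon_1\sin\theta_1$ and
$\beta\cos\theta_k=1-1/(\gamma\varepsilon_k)$ for $k=1,2$. With (\ref{cosd}) this yields
\begin{equation}
\beta\,\varepsilon_1\varepsilon_2\sin\Theta\;\tau
=2s_*^2\varepsilon_1+\frac1\gamma\big(\varepsilon_1\varepsilon_2-\varepsilon_1^2-2s_*^2\big).
\end{equation}
The part of the right side which is even in $y$ is
\begin{equation}
s_*^2\Big(\varepsilon_1+\varepsilon_2-\frac2\gamma\Big)
-\frac{(\varepsilon_1-\varepsilon_2)^2}{2\gamma}=2\gamma\beta s_*^2\,G,\qquad
G=c_*x+\beta(x^2+z^2).
\end{equation}
The even part of $\tau$ is therefore
\begin{equation}\label{taubar}
\bar\tau=s_*\,G/\sqrt D .
\end{equation}
The weight $\omega_{IV}$ is even in $y$. With $f=2s_*/[\beta(4+s_*^2)]$ we get
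\begin{align}
\av{\omega_{IV}\tau}_u&=f\,s_*\big[\av G_u-D_0\av{G/D}_u\big],\\
\av{\omega_{IV}^2}_u&=f^2\big[\av D_u-2D_0+D_0^2\av{1/D}_u\big],
\end{align}
where $\av G_u=2\beta/3$ and $\av D_u=c_*^2+\beta^2(1+s_*^2)/3$.

The terms with $D_0$ are present only for $c_*>\beta$. In this case
$Z=c_*+\beta(x+is_*z)$ has no zero in the unit ball. The complex vector field
\begin{equation}
\vec J=\frac1Z\Big(1,\ 0,\ \frac i{s_*}\Big)
\end{equation}
is regular there and has $\vec\nabla\cdot\vec J=-\beta/Z^2+\beta/Z^2=0$. On the unit sphere
${\rm Re}(\hat n\cdot\vec J)=G/D$, so Gauss' theorem gives
\begin{equation}
\av{G/D}_u=0 .
\end{equation}
Moreover, (\ref{Dxyz}) implies
\begin{equation}
\av{1/D}_u\le\frac12\int_{-1}^1\frac{dx}{(c_*+\beta x)^2}=\frac1{D_0}.
\end{equation}
For all values of $c_*$ and $\beta$ we thus have $\av{\omega_{IV}\tau}_u=\frac23f\beta s_*$ and
\begin{equation}
\av{\omega_{IV}^2}_u\le f^2\big[\av D_u-D_0\big]
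=f^2\Big[\min\{c_*^2,\beta^2\}+\frac{\beta^2}3(1+s_*^2)\Big]
\le\frac{f^2\beta^2}3(4+s_*^2).
\end{equation}
Inserting $f$ proves (\ref{key}).

\section{Limit of equal mass splittings}\label{app:lim}

We use $X=(s_*^2,\,ME_{\ell^+}/a,\,ME_{\ell^-}/a)$ as visible variables. Let $\varrho(X)$ be
their density and $\varrho_\tau(X)$ the density weighted with $\tau$. Then
\begin{equation}
F_{\max}=\frac32\int\frac{\varrho_\tau^2}\varrho\,dX,\qquad|\varrho_\tau|\le\varrho .
\end{equation}
The last two entries of $X$ are $\varepsilon_1$ and $(b/a)\varepsilon_2$, in either order with
probability $1/2$. By Appendix~\ref{app:mom}, the distribution of
$(\varepsilon_1,\varepsilon_2,\tau)$ at fixed $s_*$ and $\beta$ does not depend on the masses.

We choose $b_0=a$ and let $r\to1$ at fixed $\beta$. Then $b/a=1+(r-1)u\to1$, and the density
of $s_*^2$ tends uniformly to 1. Since dilations are continuous in $L^1$, both $\varrho$ and
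$\varrho_\tau$ converge in $L^1$. The function $\varrho_\tau^2/\varrho$ is Lipschitz
continuous on $|\varrho_\tau|\le\varrho$, so $F_{\max}$ converges to its value at $b=a$.
There the exchange of the leptons is the reflection $y\to-y$, by (\ref{eps}), and hence
$\tau_{\rm vis}=\bar\tau$.

For $\beta\to0$, Eq.~(\ref{taubar}) gives $\bar\tau\to s_*x$, with $|\bar\tau|\le1$. Therefore
\begin{equation}
F_{\max}\to\frac32\av{s_*^2}\av{x^2}=\frac32\cdot\frac12\cdot\frac13=\frac14 .
\end{equation}

\end{document}
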